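\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks[2]
\title[Embedded self-shrinkers with constant $S$]{The Chern-type conjecture for properly embedded self-shrinkers in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study self-shrinkers $X:M^n\to\R^{n+1}$ whose second fundamental form has constant squared norm $S$. For $n\le5$, we prove that a properly embedded one is a hyperplane, a round sphere or a round cylinder. No other curvature function is assumed to be constant, and no bound on $S$ is imposed. The classification also holds for $n=6$ when $M$ is noncompact. For proper immersions with $S>1$, we prove that $S>8$ if $n\le5$, and that $S>2$ if $n\le48$.
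\end{abstract}
\maketitle

\section{Introduction and main results}

All hypersurfaces below are smooth, connected and complete, and have no boundary. An immersion $X:M^n\to\R^{n+1}$ with unit normal $N$ and mean curvature $H$ is a self-shrinker when
\begin{equation}\label{shrinker}
 H+\langle X,N\rangle=0.
\end{equation}
Such hypersurfaces describe the singularities of the mean curvature flow; see Huisken \cite{Huisken} and Colding--Minicozzi \cite{CM}. The smooth ones that arise from flows of closed embedded hypersurfaces are properly embedded. By Ding--Xin \cite{DXV} and Cheng--Zhou \cite{CZ}, properness, polynomial volume growth and finiteness of the Gaussian volume are equivalent for self-shrinkers.

Denote the principal curvatures by $\lambda_1,\ldots,\lambda_n$, and put
\[
 S=\sum_i\lambda_i^2,\qquad f_r=\sum_i\lambda_i^r.
\]
The counterpart for self-shrinkers of Chern's conjecture on minimal hypersurfaces in spheres is a conjecture of Cheng and Wei, stated in \cite{CWY}. It predicts that if $S$ is constant, then $X(M)$ is, up to an orthogonal transformation, one of
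\begin{equation}\label{models}
 \R^n,\qquad S^n(\sqrt n),\qquad S^k(\sqrt k)\times\R^{n-k}\quad(1\le k\le n-1).
\end{equation}
Cao--Li \cite{CaoLi} showed that a proper self-shrinker with $S\le1$ belongs to this list. The problem is therefore to exclude $S>1$.

In general dimension, Cheng--Wei \cite{CW} excluded $1<S<10/7$ for proper self-shrinkers, and Cheng--Li--Wei \cite{CLW3} proved the conjecture when the scalar curvature $H^2-S$ is at least $-3/2$. More is known if $f_3$ is constant as well. Under that hypothesis, Cheng--Li--Wei \cite{CLW} proved the conjecture in three cases: $n=4$, sub-exponential volume growth, and $S\le3+1/\sqrt n$.

Without a second curvature hypothesis, the conjecture has been known only for $n\le3$. The case $n=2$ is due to Ding--Xin \cite{DX} for proper immersions and to Cheng--Ogata \cite{CO} in general. The case $n=3$ was settled recently by Fu--Yang \cite{FY} and by Guan--Zhao \cite{GZ}. Our main result settles the next two dimensions for properly embedded self-shrinkers.

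\begin{theorem}\label{thm:main}
Let $X:M^n\to\R^{n+1}$ be a properly embedded self-shrinker with constant $S$. Suppose that $n\le5$, or that $n=6$ and $M$ is noncompact. Then $S=0$ or $S=1$, and $X(M)$ is one of the hypersurfaces \eqref{models}, up to an orthogonal transformation.
\end{theorem}

\begin{remark}
In particular, the round sphere is the only closed embedded self-shrinker with constant $S$ in $\R^5$ or $\R^6$. For proper embeddings, the theorem removes the hypothesis on $f_3$ from \cite[Theorem~1.1]{CLW}. It does not decide the conjecture for non-embedded hypersurfaces or in higher dimensions.
\end{remark}

One half of the proof does not use embeddedness, and gives the following gaps.

\begin{theorem}\label{thm:gap}
Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker with constant $S>1$. If $n\le48$, then $S>2$. If $n\le5$, then $S>8$.
\end{theorem}

\begin{remark}
The first assertion answers the second gap problem of Cheng--Wei--Yano \cite{CWY} for proper immersions of dimension at most $48$.
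\end{remark}

Theorem~\ref{thm:gap} is proved at a point farthest from the origin. Here we follow the three-dimensional arguments of \cite{FY,GZ}: the identity in Lemma~\ref{lem:weighted} appears in both papers, and the way we complete a square is that of \cite{GZ}. In dimensions four and five this pointwise argument only reaches a bounded range of $S$.

The main new step is a global argument for all the remaining values. We show that a closed embedded self-shrinker with constant $S$ and $n\le5$ has $S<8$. The Gaussian mean of $|X|^2$ on $M$ is $n$. A corresponding mean on $\R^{n+1}$, formed with the convex function $\frac12(|x|^2-\operatorname{dist}(x,X(M))^2)$, is $n+1$. When $S$ is constant, all normal segments from $M$ to its cut locus carry comparable weights. For $S\ge8$ this forces the two means to differ by less than one.

Section~\ref{sec:prelim} contains the curvature identities and a reduction to closed self-shrinkers. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}. In Section~\ref{sec:embedded}, we obtain the upper bound for $S$ and deduce Theorem~\ref{thm:main}.

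\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation and basic identities}
Our conventions are those of \cite{CLW}. We write $h=(h_{ij})$ for the second fundamental form and for the shape operator, so that $dN=-dX\circ h$. The components of $\nabla h$ and $\nabla^2h$ are $h_{ijk}$ and $h_{ijkl}$; both are symmetric in $i,j,k$. The Gauss equation is $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$, and the Ricci identity reads
\begin{equation}\label{ricci}
 h_{ijkl}-h_{ijlk}=(h^2)_{jk}h_{il}+(h^2)_{ik}h_{jl}-(h^2)_{jl}h_{ik}-(h^2)_{il}h_{jk}.
\end{equation}
In a principal frame, put
\begin{gather*}
 A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
 B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
 C=\sum_{i,j,k}\lambda_ih_{ijk}^2,\\
 E=\sum_{i,j,k}(3\lambda_i^3-6\lambda_i^2\lambda_j)h_{ijk}^2,\qquad
 L=\sum_{i,j,k,l}\lambda_lh_{ijkl}^2.
\end{gather*}
We also need the fully symmetric tensors
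\begin{equation}\label{QZ}
 Q_{kl}=\sum_{i,j}h_{ijk}h_{ijl},\qquad
 Z_{ijkl}=\frac13\sum_m(h_{ijm}h_{klm}+h_{ikm}h_{jlm}+h_{ilm}h_{jkm}).
\end{equation}
Let $X^\top$ be the tangential part of $X$, and set
\[
 \rho=e^{-|X|^2/2},\qquad \Div_\rho Y=\rho^{-1}\Div(\rho Y),\qquad \Lop=\Delta-\nabla_{X^\top}.
\]

\begin{lemma}[{\cite{CW,CWY}; see \cite[Sections~2 and~5]{CLW}}]\label{lem:basic}
On a self-shrinker, $\Lop X=-X$, $\Lop h=(1-S)h$, and
\begin{equation}\label{position}
 \tfrac12\nabla^2|X|^2=g-Hh,\qquad \nabla H=hX^\top,\qquad
 \nabla^2H=\nabla_{X^\top}h+h-Hh^2.
\end{equation}
If $S$ is constant, then
\begin{gather}
 \sum_{i,j}h_{ij}h_{ijk}=0,\qquad \sum_{i,j}h_{ij}h_{ijkl}=-Q_{kl},\label{dS}\\
 |\nabla h|^2=S(S-1),\qquad |\nabla^2h|^2=S(S-1)(S-2)+3(A-2B),\label{norms}\\
 \Div_\rho(h\nabla H)=S-Hf_3.\label{divH}
\end{gather}
\end{lemma}

The next identity was obtained for $n=3$ by Fu--Yang and by Guan--Zhao. Its proof does not depend on the dimension, and we include it.

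\begin{lemma}[\cite{FY,GZ}]\label{lem:weighted}
On a self-shrinker with constant $S$,
\begin{equation}\label{weighted}
 L=3\langle\nabla^2h,Z\rangle+f_3|\nabla h|^2-3SC+E.
\end{equation}
\end{lemma}
\begin{proof}
Repeated indices are summed in this proof. From \eqref{ricci} and \eqref{dS},
\[
 h_{kl}h_{ijkl}=-Q_{ij}+S(h^2)_{ij}-f_3h_{ij}.
\]
Differentiate in the direction $e_m$ and contract with $h_{ijm}$. The three terms of $Z$ have the same contraction with $\nabla^2h$, and the term containing $\nabla f_3$ vanishes by \eqref{dS}. Hence
\begin{equation}\label{fifth}
 h_{ijm}h_{kl}h_{ijklm}=-3\langle\nabla^2h,Z\rangle+2SC-f_3|\nabla h|^2.
\end{equation}
The Ricci identities and \eqref{dS} give
\begin{align*}
 h_{ijm}h_{kl}(h_{ijklm}-h_{ijkml})
 &=h_{ijm}h_{kl}(2h_{pjk}R_{pilm}+h_{ijp}R_{pklm})=\tfrac13E-SC,\\
 h_{ijm}h_{kl}(h_{ijkml}-h_{ijmkl})
 &=2h_{ijm}h_{kl}\nabla_l\bigl((h^2)_{jk}h_{im}-(h^2)_{jm}h_{ik}\bigr)=\tfrac23E.
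\end{align*}
Since $|\nabla h|^2$ is constant, $h_{ijm}h_{kl}h_{ijmkl}=-L$. Thus the left side of \eqref{fifth} equals $E-SC-L$, which proves \eqref{weighted}.
\end{proof}

\subsection{Inequalities for symmetric tensors}
For $d=4,5$ we use the following constants.
\[
\begin{array}{c|ccccc}
 d&c_1&c_2&c_3&c_4&c_5\\ \hline
 4&3/4&1/16&1/2&1/4&1\\
 5&2/3&1/21&3/7&79/168&11/10
\end{array}
\]

\begin{lemma}\label{lem:tensor}
Let $d\in\{4,5\}$. A symmetric $3$-tensor $P$ and a symmetric $4$-tensor $V$ on $\R^d$ satisfy
\begin{equation}\label{traces}
 |P|^2\ge c_3|\tr P|^2,\qquad |V|^2\ge c_1|\tr V|^2-c_2(\tr\tr V)^2.
\end{equation}
If $(h_{ijk})$ is a trace-free symmetric $3$-tensor on $\R^d$ of squared norm $t$, then the tensors \eqref{QZ} satisfy
\begin{equation}\label{Zbound}
 \tfrac94|Z|^2\le c_1|Q|^2+c_4t^2.
\end{equation}
\end{lemma}
\begin{proof}
The trace-free parts of $P$ and $V$ have squared norms
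\[
 |P|^2-\frac{3|\tr P|^2}{d+2},\qquad
 |V|^2-\frac{6|\tr V|^2}{d+4}+\frac{3(\tr\tr V)^2}{(d+2)(d+4)}.
\]
This gives \eqref{traces}. The tensor $K_{ijkl}=\sum_m(h_{ikm}h_{jlm}-h_{ilm}h_{jkm})$ is an algebraic curvature tensor with Ricci tensor $-Q$, and $\tr Q=t$. Expanding the squares and then discarding the Weyl part of $K$, we find
\[
 |Z|^2=|Q|^2-\tfrac13|K|^2,\qquad
 |K|^2\ge\frac{4|Q|^2}{d-2}-\frac{2t^2}{(d-1)(d-2)}.
\]
For $d=4$ this is \eqref{Zbound}. For $d=5$ it gives
\[
 \tfrac94|Z|^2\le\tfrac23|Q|^2+\tfrac7{12}|Q|^2+\tfrac18t^2.
\]
In any orthonormal basis, put $a=h_{111}^2$, $b=\sum_{i>1}h_{11i}^2$ and $c=\sum_{i,j>1}h_{1ij}^2$. Then $Q_{11}=a+2b+c$ and $t\ge a+3b+3c$. The trace condition gives $a\le4c$, so $Q_{11}\le5t/7$. The eigenvalues of $Q$ therefore lie in $[0,5t/7]$ and have sum $t$. Hence $|Q|^2\le29t^2/49$, and \eqref{Zbound} follows.
\end{proof}

\subsection{Reduction to closed self-shrinkers}
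The following is a form of the usual dimension reduction; compare White \cite{White} and \cite[Lemma~7.10]{CM}.

\begin{proposition}\label{prop:reduction}
Let $X:M^n\to\R^{n+1}$ be a noncompact properly immersed self-shrinker with constant $S>1$. Then there is a closed self-shrinker in $\R^{k+1}$, for some $2\le k\le n-1$, with the same constant $S$. If $X$ is an embedding, it can be chosen embedded.
\end{proposition}
\begin{proof}
A self-shrinking curve of constant nonzero curvature has $S=1$, so $n\ge2$. By induction, it suffices to produce a proper example of dimension $n-1$, embedded if $X$ is.

Along an integral curve of $X^\top$ we have $\frac d{ds}(e^{-s}X)=e^{-s}HN$, and $|H|\le\sqrt{nS}$. Following the curve backward from $p$, we see that the segment from $0$ to $X(p)$ stays within distance $\sqrt{nS}$ of $X(M)$. Since $|X|$ is unbounded, the same is true of a ray $\{rv:r\ge0\}$ with $|v|=1$.

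Put $X_r=X-rv$ and $F(r)=\int_Me^{-|X_r|^2/2}d\mu$. Polynomial volume growth allows us to integrate the divergence of $e^{-|X_r|^2/2}v^\top$. By \eqref{shrinker}, the result is
\[
 F'(r)=-r\int_M\langle v,N\rangle^2e^{-|X_r|^2/2}\,d\mu.
\]
As $F$ is positive and nonincreasing, there are $r_j\to\infty$ with $r_jF'(r_j)\to0$. Thus
\begin{equation}\label{defect}
 H+\langle X_{r_j},N\rangle=-r_j\langle v,N\rangle
\end{equation}
tends to zero in $L^2(e^{-|X_{r_j}|^2/2}d\mu)$.

Choose base points at which $|X_{r_j}|\le\sqrt{nS}$. By \eqref{norms}, $h$, $\nabla h$ and $\nabla^2h$ are bounded. Hence a subsequence of the pointed immersions $X_{r_j}$ converges locally in $C^3$ to a complete immersion $X_\infty$ with the same $S$. By \eqref{defect}, $X_\infty$ is a self-shrinker, hence smooth, and $v$ is everywhere tangent to it. Its Gaussian volume is at most $F(0)$, so it is proper. It is therefore the product of $\R v$ with a proper self-shrinker in $v^\perp$.

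If $X$ is an embedding, two local sheets of $X_\infty$ cannot cross, since a crossing would be present in $X_{r_j}$ for large $j$. Sheets that touch coincide, by the strong maximum principle. Thus the image of $X_\infty$ is properly embedded.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

In view of Proposition~\ref{prop:reduction}, we assume in this section that $M$ is closed and that $S>1$ is constant. We work at a maximum point of $|X|$. There $X^\top=0$ and $Hh\ge g$, by \eqref{position}. For a suitable choice of $N$,
\[
 \lambda_1\ge\cdots\ge\lambda_n\ge1/H>0.
\]

\begin{lemma}\label{lem:two}
If $n\le48$, then $S>2$.
\end{lemma}
\begin{proof}
Suppose that $S\le2$. Then
\[
 H\lambda_1\le\lambda_1^2+\lambda_1\sqrt{(n-1)(S-\lambda_1^2)}\le\tfrac12(1+\sqrt n)S<4,
\]
so $\lambda_1<4\lambda_n$. For principal curvatures $x\ge y\ge z$, it follows that
\[
 x^2+y^2+z^2-2(xy+yz+zx)\le x^2-4xz<0.
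\]
The left side is the symmetrized coefficient of $h_{ijk}^2$ in $3(A-2B)$. Thus \eqref{norms} gives $|\nabla^2h|^2<0$, which is absurd.
\end{proof}

\subsection{The principal curvatures at the farthest point}
From now on, suppose that $3\le n\le5$ and $2\le S\le8$. Put
\[
 d=\max\{n,4\},\qquad \eps=1/S\in[\tfrac18,\tfrac12],\qquad t=1-\eps.
\]
Divide $h$, $\nabla h$ and $\nabla^2h$ at our point by $S^{1/2}$, $S$ and $S^{3/2}$, respectively. For the rest of this section, $\lambda_i,H,f_r,A,B,C,E,L,Q,Z$ refer to the normalized tensors. Lemmas~\ref{lem:basic} and~\ref{lem:weighted} become
\begin{gather}
 \sum_i\lambda_i^2=1,\qquad H\lambda_i\ge\eps,\qquad |\nabla h|^2=t,\qquad \sum_ih_{iik}=0,\label{n1}\\
 \sum_ih_{iikl}=(\eps h-Hh^2)_{kl},\qquad \sum_ih_{klii}=-th_{kl},\label{n2}\\
 |\nabla^2h|^2=t(1-2\eps)+3A-6B,\qquad L=3\langle\nabla^2h,Z\rangle+tf_3-3C+E.\label{n3}
\end{gather}
Let $\Gamma_d$ be the broken line in the plane with vertices
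\begin{align*}
 \Gamma_4:&\quad(1.19,\,0.97),\quad(1.36,\,0.78),\quad(1.7,\,0.57),\quad(2,\,0.5),\\
 \Gamma_5:&\quad(1.35,\,0.95),\quad(1.52,\,0.75),\quad(1.9,\,0.53),\quad(2.24,\,0.446).
\end{align*}

\begin{lemma}\label{lem:range}
We have $H^2\ge1+(n-1)\eps$ and $f_3\le1$. The point $(H,f_3)$ lies on or vertically above $\Gamma_d$.
\end{lemma}
\begin{proof}
By \eqref{n1}, $f_3\le1$ and $H^2-1=\sum_i\lambda_i(H-\lambda_i)\ge(n-1)\eps$. Put $\nu=1/(8H)$, so that $\lambda_i\ge\nu$. The inequality $\sum_i(\lambda_i-\nu)^2\le(H-n\nu)^2$ says that
\[
 H^2+\frac{n(n-1)}{64H^2}\ge\frac{n+3}4.
\]
The left side increases for $H\ge1$. Hence $H>1.19$ if $n=3,4$, and $H>1.35$ if $n=5$. Also $H\le\sqrt n$.

The Cauchy--Schwarz inequality with weights $\lambda_i-\nu$ gives $(7/8)^2\le(H-n\nu)(f_3-\nu)$, that is,
\[
 f_3\ge\phi_n(H):=\frac1{8H}+\frac{49H}{8(8H^2-n)}.
\]
The function $\phi_n$ is convex for $H\ge1$. For $n=5$, its tangent lines at $1.4$, $1.7$ and $\sqrt5$ yield
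\[
 f_3\ge\max\{2.5361-1.1743H,\ \ 1.6134-0.5679H,\ \ 1.0062-0.25H\}.
\]
For $n=3,4$, use $\phi_4\ge\phi_3$, the tangent lines of $\phi_3$ at $1.25$ and $1.5$, and $Hf_3\ge1$. They yield
\[
 f_3\ge\max\{2.3208-1.1320H,\ \ 1.6366-0.6273H,\ \ 1-0.25H\}.
\]
In each case, both ends of the $j$th edge of $\Gamma_d$ lie on or below the $j$th line.
\end{proof}

\subsection{An inequality for $H$ and $f_3$}
Set
\[
 \alpha=\tfrac12-\eps+\tfrac34H,\qquad \beta=\tfrac12(H+3),\qquad \eta=\tfrac{17}5-\eps,
\]
and define the polynomial
\begin{equation}\label{Gdef}
\begin{split}
 G(H,q,\eps)={}&c_1\eta(2\alpha+2\beta q-\eta)-c_2\bigl(t(H+1)+\tfrac34H^2+\tfrac32\bigr)^2-\tfrac{27}{16}(1+2q^2)\\
 &+c_3q(2Hq-1-2\eps)-t\bigl(1-2\eps+(1+c_5-\tfrac13H)q\bigr)-c_4t^2.
\end{split}
\end{equation}

\begin{proposition}\label{prop:G}
We have $G(H,f_3,\eps)\le0$.
\end{proposition}
\begin{proof}
If $n=3$, we extend all tensors by zero to $\R^4$ when applying Lemma~\ref{lem:tensor}. Put $f=f_4-f_3^2\ge0$.

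\smallskip\noindent\textit{Step 1. Completing a square.}
Let $U$ and $h\odot h$ be the full symmetrizations of $\nabla^2h$ and $h\otimes h$. By \eqref{ricci}, the only failure of symmetry of $\nabla^2h$ in a principal frame is
$h_{iijj}-h_{jjii}=\lambda_i\lambda_j(\lambda_i-\lambda_j)$. Together with \eqref{n2}, this gives
\[
 |U|^2=|\nabla^2h|^2-\tfrac32f,\qquad \tr U=\tfrac12(\eps h-Hh^2-th).
\]
From \eqref{dS} and \eqref{n1} we also have
\begin{gather*}
 \langle U,h\odot h\rangle=-C,\qquad \langle Z,h\odot h\rangle=\tfrac23B,\qquad |h\odot h|^2=\tfrac13(1+2f_4),\\
 \tr(h\odot h)=\tfrac13(Hh+2h^2),\qquad \tr Z=\tfrac23Q.
\end{gather*}
Consider $V=U-\frac94h\odot h-\frac32Z$. By \eqref{n3},
\[
 |V|^2=t(1-2\eps+f_3)+3A-\tfrac32B+\tfrac32C+E-L+\tfrac{27}{16}(1+2f_3^2)+\tfrac{15}8f+\tfrac94|Z|^2.
\]
On the other hand, $\tr V=-(\alpha h+\beta h^2+Q)$. Hence \eqref{traces} gives
\[
 |V|^2\ge c_1\bigl((\alpha+\beta f_3)^2+\beta^2f+2\alpha C+2\beta A+|Q|^2\bigr)
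 -c_2\bigl(t(H+1)+\tfrac34H^2+\tfrac32\bigr)^2.
\]
Compare the two formulas, using \eqref{Zbound} and $c_1\beta^2\ge\frac83>\frac{15}8$. We obtain
\begin{equation}\label{square}
\begin{split}
 &c_1(\alpha+\beta f_3)^2-c_2\bigl(t(H+1)+\tfrac34H^2+\tfrac32\bigr)^2-\tfrac{27}{16}(1+2f_3^2)+L\\
 &\qquad\le t(1-2\eps+f_3)+c_4t^2+\sum_{i,j,k}\Theta(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2.
\end{split}
\end{equation}
Here the last sum is $E+3a_2A+3a_1C-\frac32B$, with
\begin{gather*}
 a_1=\tfrac12-\tfrac23c_1\alpha,\qquad a_2=1-\tfrac23c_1\beta,\\
 \Theta(x,y,z)=\sum_{\rm cyclic}\bigl(x^2(x-y-z)+a_2x^2+a_1x-\tfrac12xy\bigr).
\end{gather*}

\smallskip\noindent\textit{Step 2. An upper bound for $\Theta$.}
Lemma~\ref{lem:range} gives $\alpha\ge\frac12-\eps+\frac34\sqrt{1+(n-1)\eps}$. The right side is concave in $\eps$. Its values at $0$ and $\frac12$ show that $\alpha\ge1$ if $d=4$, and $\alpha\ge\frac54$ if $d=5$. Thus $a_1\le0$. The lower bounds for $H$ also give $a_2\le\frac1{20}$.

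Let $x\ge y\ge z$ be principal curvatures. Then $x\le1$ and $y+z\ge2\eps/H$. Discard the nonpositive terms $y^2(y-x-z)$, $z^2(z-x-y)$, $a_1(y+z)$ and $-\frac12yz$, and use $y^2+z^2\le x(y+z)$. This gives
\[
 \Theta\le x^3+a_2x^2+a_1x-(x^2+\tfrac9{20}x)(y+z)\le x^2(x-\kappa),\qquad
 \kappa=\frac{29\eps}{10H}-a_1-a_2.
\]
The number $\kappa$ increases with $\eps$. At $\eps=\frac18$ it equals
\[
 \frac{29}{80H}+\frac{5H}8-\frac9{16}\quad(d=4),\qquad
 \frac{29}{80H}+\frac{5H}9-\frac23\quad(d=5).
\]
The arithmetic--geometric mean inequality gives $\frac{29}{80H}+\frac{2H}9\ge\frac{17}{30}$. In both cases it follows that $\kappa\ge\kappa_0:=\frac13H+1-c_5$. Since $0<\kappa_0<1$,
\begin{equation}\label{Theta}
 \Theta\le(1-\kappa_0)x^3\le(c_5-\tfrac13H)f_3.
\end{equation}

\smallskip\noindent\textit{Step 3. A lower bound for $L$.}
For each $l$, apply \eqref{traces} to the $3$-tensor $(h_{ijkl})_{i,j,k}$, whose trace is given by \eqref{n2}. As $\lambda_l>0$ and $f_4\ge f_3^2$,
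\begin{equation}\label{Lbound}
 L\ge c_3\sum_l\lambda_l^3(H\lambda_l-\eps)^2
 \ge c_3\sum_l\lambda_l^3(2H\lambda_l-2\eps-1)\ge c_3f_3(2Hf_3-1-2\eps).
\end{equation}
Finally, $(\alpha+\beta f_3)^2\ge\eta(2\alpha+2\beta f_3-\eta)$. Inserting this inequality, \eqref{Theta} and \eqref{Lbound} into \eqref{square} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:reduction} we may take $M$ closed, and then Lemma~\ref{lem:two} is the first assertion. Constant $S>1$ does not occur for $n=1$, nor for $n=2$ by \cite{CO}. It remains to exclude $3\le n\le5$ with $2\le S\le8$. We show that $G(H,f_3,\eps)>0$, contrary to Proposition~\ref{prop:G}.

On the box $1\le H\le2.24$, $0\le q\le1$, $\frac18\le\eps\le\frac12$, formula \eqref{Gdef} gives
\begin{gather*}
 G_{HH}<0,\qquad G_{qq}=4c_3H-\tfrac{27}4<0,\qquad G_{Hq}=c_1\eta+4c_3q+\tfrac13t>0,\\
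 G_{\eps\eps}=2c_1-2c_2(H+1)^2-4-2c_4<0,\\
 G_q\ge G_q|_{q=1}\ge\tfrac83\cdot\tfrac{29}{10}-\tfrac{27}4+\tfrac67-\tfrac95>0.
\end{gather*}
Thus $G$ is increasing in $q$ and concave in $\eps$. For fixed $\eps$, it is concave along every segment of negative slope in the $(H,q)$-plane. By Lemma~\ref{lem:range}, it suffices to check that $G>0$ at the vertices of $\Gamma_d$ for $\eps=\frac18$ and $\eps=\frac12$. These sixteen values are rational numbers. Rounded to three decimals, they are as follows.
\[
\begin{array}{ccc@{\qquad\quad}ccc}
\toprule
 \text{vertex of }\Gamma_4&\eps=\frac18&\eps=\frac12&\text{vertex of }\Gamma_5&\eps=\frac18&\eps=\frac12\\
\midrule
 (1.19,\,0.97)&0.354&0.025&(1.35,\,0.95)&0.191&0.115\\
 (1.36,\,0.78)&0.325&0.133&(1.52,\,0.75)&0.142&0.083\\
 (1.7,\,0.57)&0.219&0.219&(1.9,\,0.53)&0.055&0.261\\
 (2,\,0.5)&0.360&0.478&(2.24,\,0.446)&0.042&0.373\\
\bottomrule
\end{array}
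\]
All of them are positive. This contradiction proves that $S>8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:embedded}

We return to unnormalized curvatures. In this section $X:M^n\to\R^{n+1}$ is a closed embedded self-shrinker with constant $S$, and $N$ is a global unit normal. Put
\[
 \Psi(p,\tau)=X(p)+\tau N(p).
\]
The Jacobian of $\Psi$ is $\prod_i(1-\tau\lambda_i)$, which is positive for $|\tau|<1/\sqrt S$.

\subsection{The normal segments}
Embeddedness enters through the following lemma. It is the Gaussian version of a rolling theorem of Howard \cite{Howard}.

\begin{lemma}\label{lem:reach}
If $|\tau|<1/\sqrt S$, then $X(p)$ is the point of $X(M)$ nearest to $\Psi(p,\tau)$.
\end{lemma}
\begin{proof}
Let $r\in(0,1/\sqrt S]$ be the largest number such that $\Psi$ is injective on $M\times(-r,r)$. A shortest segment to $X(M)$ is normal, so it suffices to prove $r=1/\sqrt S$.

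Suppose that $r<1/\sqrt S$. By compactness and local injectivity, two distinct points of $M\times[-r,r]$ have the same image $x$. Let $d_1,d_2$ be the $\tau$-components of the two local inverses of $\Psi$ near $x$, with signs chosen so that $d_i(x)\ge0$. These functions are smooth, and their Euclidean gradients $Dd_i$ have unit length. The sets $\{|d_1|<r\}$ and $\{|d_2|<r\}$ are disjoint near $x$, and $x$ lies in the closure of each. Therefore
\[
 d_1(x)=d_2(x)=r,\qquad Dd_1(x)=-Dd_2(x),
\]
and $d_1+d_2\ge2r$ on the hypersurface $\{d_1=r\}$ near $x$. So the Hessian of $d_1+d_2$ at $x$ is nonnegative on the tangent space of that hypersurface. It vanishes in the normal direction, because $|Dd_i|=1$. Hence $\Delta_{\R^{n+1}}(d_1+d_2)(x)\ge0$.

On the other hand, on either branch the function $\tau$ satisfies
\[
 \Delta_{\R^{n+1}}\tau-\langle x,D\tau\rangle
 =-\sum_i\frac{\lambda_i}{1-\tau\lambda_i}+H-\tau
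 =-\tau\Bigl(1+\sum_i\frac{\lambda_i^2}{1-\tau\lambda_i}\Bigr),
\]
by \eqref{shrinker}. Thus $\Delta_{\R^{n+1}}d_i<\langle x,Dd_i\rangle$ at $x$ for $i=1,2$. The sum of these two inequalities is a contradiction.
\end{proof}

The next lemma bounds the mass and the first moment of a normal segment. Its constants do not depend on the dimension. Put $\gamma=e-2$.

\begin{lemma}\label{lem:ray}
Let $\sum_i\mu_i^2=1$ and $b=\sum_i\mu_i^3$. Let $I\supset(-1,1)$ be an open interval on which all $1-s\mu_i$ are positive. Set
\[
 J(s)=\prod_i(1-s\mu_i)e^{s\mu_i},\qquad w=\int_IJ\,ds,\qquad m=-\int_IsJ\,ds.
\]
Then
\begin{equation}\label{ray}
 e-\frac3e\le w\le e,\qquad |m-\gamma b|\le w-\gamma.
\end{equation}
\end{lemma}
\begin{proof}
On $I$ we have $1-bs=\sum_i\mu_i^2(1-s\mu_i)>0$. Jensen's inequality gives
\begin{equation}\label{jensen}
 -\frac{J'(s)}{sJ(s)}=\sum_i\frac{\mu_i^2}{1-s\mu_i}\ge\frac1{1-bs}.
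\end{equation}
If $b=0$, then $J\le e^{-s^2/2}$ and $w\le\sqrt{2\pi}<e$. Otherwise put $k=b^{-2}\ge1$. Integration of \eqref{jensen} gives $J\le(1-bs)^ke^{s/b}$, and so
\[
 w\le\int_{\{bs<1\}}(1-bs)^ke^{s/b}\,ds=\Gamma(k+1)\,e^kk^{-k-1/2}.
\]
By Binet's formula, the last expression decreases in $k$. It equals $e$ at $k=1$. Hence $w\le e$.

For the lower bound, note that
\[
 y(s):=1-(1-s)e^s=\sum_{r\ge2}\frac{r-1}{r!}s^r
\]
lies in $[0,1]$ for $s\le1$. Thus $J(s)\ge1-\sum_iy(s\mu_i)$ on $I$. Since $|\sum_i\mu_i^r|\le1$ for $r\ge2$, we get, for $0\le s<1$,
\[
 J(\pm s)\ge(1-s)e^s,\qquad J(s)+J(-s)\ge(1-s)e^s+(1+s)e^{-s}.
\]
The second inequality gives $w\ge e-3/e$. Let $w_\pm$ and $m_\pm$ be the integrals of $J$ and of $|s|J$ over $I\cap\{\pm s>0\}$. The first inequality gives $w_\pm\ge\gamma$ and $m_\pm\ge1-\gamma$.

For $s<0$, \eqref{jensen} says that $|s|J\le(1-bs)J'$. Integrating by parts, we obtain $m_-\le1+bw_-$. Likewise $m_+\le1-bw_+$. Since $m=m_--m_+$ and $b\le1$,
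\[
 m-\gamma b\le\gamma+b(w_--\gamma)\le w_-\le w-\gamma.
\]
Replacing $(s,\mu_i)$ by $(-s,-\mu_i)$ gives the same bound for $\gamma b-m$.
\end{proof}

\subsection{An integral inequality}
We now integrate over $\R^{n+1}$ along the normal segments, in the manner of Heintze--Karcher \cite{HK}. The weight is $e^{-\varphi}$ for a convex function $\varphi$ whose gradient takes values in $X(M)$. The measure induced on $X(M)$ is the moment measure of $\varphi$, in the terminology of \cite{CK}.

\begin{proposition}\label{prop:integral}
There is a measurable function $w:M\to[e-3/e,\,e]$ such that
\begin{equation}\label{integral}
 \int_M\Bigl((|X|^2-n-1)w+(w-\gamma)\frac{|H|}{\sqrt S}+\frac\gamma S\Bigr)\rho\,d\mu\ge0.
\end{equation}
\end{proposition}
\begin{proof}
Define
\[
 \varphi(x)=\tfrac12\bigl(|x|^2-\operatorname{dist}(x,X(M))^2\bigr)
 =\max_{p\in M}\bigl(\langle x,X(p)\rangle-\tfrac12|X(p)|^2\bigr).
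\]
This function is convex and Lipschitz. Wherever it is differentiable, $D\varphi(x)$ is the point of $X(M)$ nearest to $x$. From $\Lop X=-X$ we get $\int_MX\rho\,d\mu=0$. As $X(M)$ lies in no hyperplane, the origin is interior to its convex hull, and $\varphi$ grows at least linearly. Integrating the divergence of $e^{-\varphi}x$, we find
\begin{equation}\label{scaling}
 \int_{\R^{n+1}}\bigl(\langle x,D\varphi\rangle-n-1\bigr)e^{-\varphi}\,dx=0.
\end{equation}

Let $I_p$ be the interior of the interval of those $\tau$ for which $X(p)$ is a nearest point to $\Psi(p,\tau)$. All $1-\tau\lambda_i$ are positive on $I_p$. The map $\Psi$ takes $\{(p,\tau):\tau\in I_p\}$ diffeomorphically onto the complement of the cut locus, and the cut locus has measure zero. At $x=\Psi(p,\tau)$ with $\tau\in I_p$, \eqref{shrinker} gives
\[
 \varphi=\tfrac12|X|^2-\tau H,\qquad \langle x,D\varphi\rangle=|X|^2-\tau H.
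\]
Therefore \eqref{scaling} becomes
\[
 \int_M\int_{I_p}(|X|^2-n-1-\tau H)\prod_i(1-\tau\lambda_i)e^{\tau\lambda_i}\,d\tau\,\rho\,d\mu=0.
\]
Put $s=\sqrt S\,\tau$ and $\mu_i=\lambda_i/\sqrt S$. By Lemma~\ref{lem:reach}, the interval $I=\sqrt S\,I_p$ contains $(-1,1)$. In the notation of Lemma~\ref{lem:ray}, we have shown that
\[
 \int_M\Bigl((|X|^2-n-1)w+\frac{H}{\sqrt S}\,m\Bigr)\rho\,d\mu=0.
\]
Since $b=f_3/S^{3/2}$, integration of \eqref{divH} gives
\[
 \int_M\frac H{\sqrt S}\,b\,\rho\,d\mu=\frac1S\int_M\rho\,d\mu.
\]
Writing $m=(m-\gamma b)+\gamma b$ and using \eqref{ray}, we obtain \eqref{integral}.
\end{proof}

\subsection{The upper bound for $S$}

\begin{proposition}\label{prop:upper}
A closed embedded self-shrinker of dimension $n\le5$ with constant $S$ has $S<8$.
\end{proposition}
\begin{proof}
Suppose that $S\ge8$. Consider the five-dimensional self-shrinker $\widetilde M=M\times\R^{5-n}$, with position vector $\widetilde X$ and Gaussian weight $\widetilde\rho$. Regard $H$ and $w$ as functions on $\widetilde M$, and put $u=|\widetilde X|^2-5$. Each Euclidean coordinate has Gaussian second moment one, and $\gamma/8<0.09$. Hence \eqref{integral} implies
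\begin{equation}\label{five}
 \int_{\widetilde M}\Bigl((u-1)w+(w-\gamma)\frac{|H|}{\sqrt8}+0.09\Bigr)\widetilde\rho\,d\mu\ge0.
\end{equation}

Let $\phi(u)$ be the continuous piecewise linear function in the table below, and put $\theta=2\phi'>0$. At a break point, either one-sided value of $\theta$ may be used, because $\nabla u=2\widetilde X^\top$ vanishes almost everywhere on a level set of $u$. By \eqref{position},
\[
 \Div_{\widetilde\rho}\bigl(\phi(u)\widetilde X^\top\bigr)=-u\phi+\theta(u+5-H^2)
\]
almost everywhere, and this function has weighted integral zero. Together with \eqref{five}, this shows that $\int_{\widetilde M}D\,\widetilde\rho\,d\mu\le0$, where
\[
 D=(\phi-w)u+w-0.09-\theta(u+5)+\theta H^2-(w-\gamma)\frac{|H|}{\sqrt8}.
\]

We claim that $D>0$ everywhere. The expression is affine in $w$, and $1.61<e-3/e<e<2.72$. So it suffices to take $w=1.61$ and $w=2.72$. The last two terms of $D$ have sum at least $-(w-\gamma)^2/(32\theta)$. In the two cases, $D$ is therefore at least
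\begin{align*}
 P_1&=(\phi-1.61)u+1.52-\theta(u+5)-0.025/\theta,\\
 P_2&=(\phi-2.72)u+2.63-\theta(u+5)-0.126/\theta,
\end{align*}
respectively. The table lists $P_1$ and $P_2$, with their constant terms rounded down.
\[
\begin{array}{cccc}
\toprule
 \text{range of }u&\phi&P_1&P_2\\
\midrule
 (-\infty,-1]&2.19+0.08u&0.08u^2+0.42u+0.563&0.08u^2-0.69u+1.042\\
 {[-1,0]}&2.22+0.11u&0.11u^2+0.39u+0.306&0.11u^2-0.72u+0.957\\
 {[0,1]}&2.22+0.14u&0.14u^2+0.33u+0.030&0.14u^2-0.78u+0.780\\
 {[1,2]}&2.25+0.11u&0.11u^2+0.42u+0.306&0.11u^2-0.69u+0.957\\
 {[2,\infty)}&2.31+0.08u&0.08u^2+0.54u+0.563&0.08u^2-0.57u+1.042\\
\bottomrule
\end{array}
\]
Clearly $P_1>0$ for $u\ge0$ and $P_2>0$ for $u\le0$. The first entry for $P_1$ and the last entry for $P_2$ have negative discriminant. The three remaining entries are monotone on their intervals. Their least values are $0.026$, $0.14$ and $0.017$, taken at $u=-1$, $1$ and $2$, respectively. Thus $D>0$, which contradicts $\int_{\widetilde M}D\,\widetilde\rho\,d\mu\le0$.
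\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S>1$. Then there is a closed embedded self-shrinker of dimension at most five with the same constant $S$: it is $M$ itself if $M$ is compact, and it is given by Proposition~\ref{prop:reduction} otherwise. Theorem~\ref{thm:gap} gives $S>8$, whereas Proposition~\ref{prop:upper} gives $S<8$. Hence $S\le1$, and \eqref{norms} leaves only $S=0$ and $S=1$. By the theorem of Cao--Li \cite{CaoLi} recalled in the introduction, $X(M)$ is one of the hypersurfaces \eqref{models}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CaoLi} H.-D. Cao and H. Li, \emph{A gap theorem for self-shrinkers of the mean curvature flow in arbitrary codimension}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 879--889.
\bibitem{CLW3} Q.-M. Cheng, F. Li and G. Wei, \emph{Complete self-shrinkers with scalar curvature bounded below}, arXiv:2611.14047.
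\bibitem{CLW} Q.-M. Cheng, F. Li and G. Wei, \emph{Rigidity of complete self-shrinkers}, arXiv:2611.19462.
\bibitem{CO} Q.-M. Cheng and S. Ogata, \emph{$2$-dimensional complete self-shrinkers in $\R^3$}, Math. Z. \textbf{284} (2016), 537--542.
\bibitem{CW} Q.-M. Cheng and G. Wei, \emph{A gap theorem of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4895--4915.
\bibitem{CWY} Q.-M. Cheng, G. Wei and W. Yano, \emph{The second gap on complete self-shrinkers}, Proc. Amer. Math. Soc. \textbf{151} (2023), 339--348.
\bibitem{CZ} X. Cheng and D. Zhou, \emph{Volume estimate about shrinkers}, Proc. Amer. Math. Soc. \textbf{141} (2013), 687--696.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.
\bibitem{CK} D. Cordero-Erausquin and B. Klartag, \emph{Moment measures}, J. Funct. Anal. \textbf{268} (2015), 3834--3866.
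\bibitem{DXV} Q. Ding and Y. L. Xin, \emph{Volume growth, eigenvalue and compactness for self-shrinkers}, Asian J. Math. \textbf{17} (2013), 443--456.
\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems of self-shrinkers}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5067--5085.
\bibitem{FY} Y. Fu and D. Yang, \emph{Complete self-shrinkers with constant norm of the second fundamental form in $\R^4$}, arXiv:2610.24964.
\bibitem{GZ} S. Guan and Y. Zhao, \emph{Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form}, arXiv:2610.18947.
\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.
\bibitem{Howard} R. Howard, \emph{Blaschke's rolling theorem for manifolds with boundary}, Manuscripta Math. \textbf{99} (1999), 471--483.
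\bibitem{Huisken} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.
\bibitem{White} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.
\end{thebibliography}
\end{document}
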